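\documentclass[12pt]{article}
\usepackage{fullpage, amssymb, amsmath, amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{restatedmainthm}{Theorem 1.1 (restated)}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\KL}{KL}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title{Optimal Time--Memory--Data Tradeoffs\\ for Function Inversion with Many Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ``time--memory--data problem'' asks how well a random function $f:[N]\to[N]$ can be inverted, using $S$ bits of advice and $T$ queries, by an attacker who receives $D$ targets and needs to invert only one of them. We prove that on uniformly random targets every such attacker has success probability $\tO((ST+SD+DT)/N)$. The same bound holds when the targets are images of random inputs, in the usual range $D\le T$. The attacks of Babbage, Goli\'c, and Biryukov and Shamir match this bound up to polylogarithmic factors whenever $T\le D^2$, so our result determines the tradeoff in that range. To our knowledge, the best previous bound against unrestricted attackers was $\tO(DST/N)$. It guaranteed security only up to $S=T=D\approx N^{1/3}$, whereas the correct threshold is $N^{1/2}$.

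The proof has parallels with the martingale method that Drucker introduced for direct product theorems. We attach a martingale to each possible target, show that only a few of these can be moved far by the attacker's queries, and recurse on those few. We also obtain the corresponding bound for multi-target second preimages.
\end{abstract}

\section{Introduction}

\subsection{Time--memory--data tradeoffs}

Suppose we will be asked to invert a function $f:[N]\to[N]$. We may study $f$ in advance for as long as we like, but we may keep only $S$ bits of \emph{advice}. Once the target arrives, we may evaluate $f$ at $T$ points. Hellman~\cite{Hel80} showed that a random function can be inverted when $TS^2\approx N^2$. His method was made rigorous by Fiat and Naor~\cite{FN99} and is still being refined~\cite{GGPS23,KK26,NS26}. In the other direction, Yao~\cite{Yao90} proved that $ST=\widetilde\Omega(N)$ is necessary. More precisely, the success probability is $\tO(ST/N)$~\cite{DTT10,DGK17}.

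In practice an attacker often holds many targets and is content to invert any one of them. Each position in the output of a stream cipher gives the image of an internal state, and recovering one state breaks the cipher. A file of unsalted password hashes presents the same opportunity. Idealizing the targets as independent samples leads to the following question.

\medskip
\textit{An attacker has $S$ bits of advice about a random function, makes $T$ queries, and receives $D$ independent targets. How likely is it to invert at least one target?}
\medskip

The known attacks are classical. Babbage~\cite{Bab95} and Goli\'c~\cite{Gol97} observed that looking up every target in a stored table succeeds when $SD\approx N$ and $T=D$. Biryukov and Shamir~\cite{BS00} combined this with Hellman's method, obtaining the curve $TS^2D^2\approx N^2$ for $T\ge D^2$. One point on this curve is $S=T=N^{1/2}$, $D=N^{1/4}$. These attacks are the reason for the rule that a stream cipher's state should be at least twice as long as its security level.

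The known lower bounds are considerably weaker. Barkan, Biham, and Shamir~\cite{BBS06} proved strong bounds for inversion, but only for a class of chain-based schemes. Against unrestricted attackers, the best bound we know of is $\tO(DST/N)$, which comes from applying the single-target bound to each target in turn. At the Babbage--Goli\'c point $S=T=D$, this leaves a gap between $N^{1/3}$ and $N^{1/2}$. In other words, the state could be proved long enough only at three times the security level.

The general tools for handling advice do not close this gap. Presampling~\cite{Unr07,CDGS18} and the multi-instance method~\cite{ACDW20,CGLQ20,GLLZ21} both replace the advice by free knowledge of $f$ at about $ST$ points. An attacker with that much knowledge really does succeed with probability about $DST/N$, because it can compare every target with every known value at no cost. A limitation of the same kind is known for sponge hashing~\cite{ADGL23}. Dinur, Keller, and Marmor~\cite{DKM25} recently went beyond presampling for several other problems, but their bounds apply to non-adaptive algorithms. Here we must handle adaptive ones.

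\subsection{Our results}

We allow the domain and range to differ, so that $f:[M]\to[N]$, and we write
\[ \lambda\ :=\ \lceil\log_2(MN)\rceil . \]
An \emph{$(S,T,D)$-attack} has $S$ bits of arbitrary advice about $f$, receives $D$ targets, and makes $T$ adaptive queries. All other computation is free. Our main result removes the factor $D$ from the bound $DST/N$.

\begin{theorem}\label{mainthm}
Let $f:[M]\to[N]$ be uniformly random, let the targets be independent and uniform in $[N]$, and let $S\ge\lambda$. For any $(S,T,D)$-attack, the expected number of targets inverted is
\[ O\!\left(\lambda^6\cdot\frac{ST+SD+DT}{N}\right). \]
In particular, this bounds the probability that at least one target is inverted.
\end{theorem}

In the usual definition of one-wayness, the targets are images of random inputs. When $M=N$ this distribution is far from uniform, and it depends on $f$. Our second theorem covers this case, along with second preimages. We assume here that $D\le T$, as is the case whenever the attacker is charged for reading its data.

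\begin{theorem}\label{imagethm}
Let $f:[M]\to[N]$ be uniformly random with $M\ge N$. Let $x_1,\dots,x_D$ be independent and uniform in $[M]$, and let $S\ge\lambda$ and $D\le T$.
\begin{enumerate}
\item An $(S,T,D)$-attack that is given the pairs $(x_i,f(x_i))$ finds, for some $i$, an $x\ne x_i$ with $f(x)=f(x_i)$ with probability $O(\lambda^7(S+D)T/N)$.
\item An $(S,T,D)$-attack that is given only $f(x_1),\dots,f(x_D)$ inverts at least one of them with probability $O(\lambda^8(S+D)T/N)$.
\end{enumerate}
\end{theorem}

For $M=N$, it follows that constant success probability requires $\max\{S,T,D\}=\Omega(\sqrt N/\log^4N)$, for either kind of target. Comparing with the classical attacks gives a complete answer when there is enough data.

\begin{theorem}\label{tightthm}
Let $M=N$, $S\ge\lambda$, and $T\le D^2$. The largest success probability of an $(S,T,D)$-attack on uniform targets is
\[ \widetilde\Theta\!\left(\min\left\{1,\ \frac{ST+SD+DT}{N}\right\}\right). \]
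If $D\le T$, the same is true for targets that are images of random inputs.
\end{theorem}

Thus the Babbage--Goli\'c tradeoff is optimal, and so is the Biryukov--Shamir point $S=T=N^{1/2}$, $D=N^{1/4}$. For $T>D^2$ our lower bounds still hold, but a gap remains. That range includes the case $D=1$, where closing the gap between Hellman's and Yao's bounds is a well-known open problem~\cite{CK19}.

Theorem~\ref{mainthm} can also be read as a lower bound for data structures. Store an array of $M$ random keys from a universe of size $N=DM$, together with $S$ extra bits. A query is a batch of $D$ random keys, and the task is to locate any one of them in the array. For large $\lambda$ and $\lambda\le S\le M/\lambda^7$, $T\le M/\lambda^7$, constant success probability requires $T=\widetilde\Omega(D\cdot M/S)$ probes. Note that the product $ST$ is then forced to exceed the length of the array by a factor of about $D$.

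\subsection{Our methods}

Our argument has parallels with Drucker's proof of the direct product theorem for randomized query complexity~\cite{Dru12}. He considers an algorithm that divides its queries adaptively among independent instances, and he tracks its progress on each instance by a separate supermartingale, called a \emph{fortune}. Conditioned on the queries made so far, the instances remain independent, so the product of the fortunes is also a supermartingale. A counting argument shows that only a few instances receive more than their share of the queries, and those instances are conceded to the algorithm.

We would like to treat our $D$ targets as the instances, but two things go wrong. First, a query to $f$ is not addressed to any particular target, so there is no obvious way to count a target's share. Second, we cannot concede even one target.

For the first difficulty, we let a likelihood ratio measure the share. An observer who watches the queries can keep, for each $y\in[N]$, the ratio of the posterior to the prior probability that a randomly selected target equals $y$. This ratio is a martingale that starts at $1$, and by analogy we call it the fortune of $y$. The queries carry only about $T\log M$ bits of information, which must be divided among $D$ independent targets. So if $T\log M\ll D$, only a small fraction of the fortunes tend to move far. On the other hand, suppose that $x$ is \emph{responsive}, meaning that the presence of $f(x)$ among the targets often causes the attacker to query $x$. Then the fortune of $f(x)$ must move. Our task is to show that there are not many more than $S$ responsive points.

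For the second difficulty, we recurse on the instances that Drucker would concede. Picture the table of $f$ as a row of covered cells. By simulating the attacker a few times, we can estimate which fortunes move the most. We keep the top half of the values, and we uncover every cell whose value lies in the bottom half. The responsive cells stay covered, unless a simulation happened to open them. Moreover, the covered cells remain independent and uniform over the surviving values.

This step halves the number of relevant targets. To repeat it, we need it also to halve the number of queries that go to covered cells. Here we use a product supermartingale. Each time a simulation opens a new cell, we bet that its value lies in the top half. The bets are fair, so $S$ bits of advice cannot make their product much larger than $2^S$. We deduce that, after $\tO(S)$ more cells have been opened, the remaining queries are split almost evenly between the two halves. After about $\log N$ rounds nothing is covered, and so a constant fraction of the responsive cells must be among the few that were opened.

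When $T$ is larger than $D$, we begin by covering only a random fraction, roughly $D/T$, of the cells. Hiding a random set of cells is familiar from the compression argument of De, Trevisan, and Tulsiani~\cite{DTT10}. Our estimate of how far the fortunes move is of the kind used in lower bounds for set disjointness~\cite{BJKS04,Pat11}. The recursive sieve is, as far as we know, new.

\subsection{Organization of the paper}

Section~\ref{prelimsec} fixes the model and recalls some standard inequalities. Theorem~\ref{mainthm} is proved in Section~\ref{mainsec}. Section~\ref{tightsec} analyzes the classical attacks, which give the other half of Theorem~\ref{tightthm}. In Section~\ref{imagesec} we derive Theorem~\ref{imagethm}, and Section~\ref{questionsec} lists some open questions.

\section{Preliminaries}\label{prelimsec}

Throughout, $M,N\ge2$, so that $\lambda\ge2$, and $S,T,D$ are positive integers. We call elements of $[M]$ \emph{cells} and elements of $[N]$ \emph{values}. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and a tilde hides powers of $\lambda$. All probability spaces are finite.

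\subsection{Searchers and attacks}

A \emph{searcher} is a randomized algorithm that receives targets $y_1,\dots,y_D\in[N]$ and adaptively queries at most $T$ cells of $f$, never repeating a query. It \emph{inverts} $y_i$ if it queries a cell $x$ with $f(x)=y_i$. An algorithm that merely outputs a preimage can be put in this form with one extra query per output.

An \emph{$(S,T,D)$-attack} consists of an arbitrary map $f\mapsto a(f)\in\{0,1\}^S$ and a searcher $\cA_a$ for each string $a$. On the function $f$, it executes $\cA_{a(f)}$. Randomness in the choice of advice, even if it is shared with the searchers, can be fixed by averaging.

A \emph{run} of a searcher is an execution with fresh coins and fresh independent uniform targets. A \emph{match} of a run is a pair $(i,x)$ such that $x$ is queried and $f(x)=y_i$. For a fixed function $f$, we let $\Mat(\cA,f)$ be the expected number of matches in a run of $\cA$. This is at least the expected number of targets inverted.

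\subsection{Hellinger distance and entropy}

For distributions $P,Q$ on a finite set, put
\[ h(P,Q)\ :=\ \sum_\pi\left(\sqrt{P(\pi)}-\sqrt{Q(\pi)}\right)^2\ =\ 2-2\sum_\pi\sqrt{P(\pi)Q(\pi)} . \]
Entropy $H$, mutual information $I$, and relative entropy $\KL$ are measured in nats. We use the following standard facts.

\begin{lemma}\label{infolem}
\begin{enumerate}
\item $h(P,Q)\ge\bigl(\sqrt{P(E)}-\sqrt{Q(E)}\bigr)^2$ for every event $E$.
\item $h(P,Q)\le\KL(P\|Q)$.
\item If $Y_1,\dots,Y_D$ are independent, then $\sum_iI(Y_i;\Pi)\le H(\Pi)$ for every random variable $\Pi$.
\item If $w$ is a nonnegative function with $\sum_\pi w(\pi)\le1$, then $H(\Pi)\le\bE[\ln(1/w(\Pi))]$.
\end{enumerate}
\end{lemma}

Part 1 is the triangle inequality in $\ell_2$. Part 2 follows from $\KL(P\|Q)\ge-2\ln\sum_\pi\sqrt{P(\pi)Q(\pi)}$, which is Jensen's inequality. Part 3 follows from the chain rule, and part 4 is Gibbs' inequality.

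\section{Proof of Theorem~\ref{mainthm}}\label{mainsec}

\begin{restatedmainthm}
For $S\ge\lambda$, any $(S,T,D)$-attack on a uniformly random $f:[M]\to[N]$ inverts $O(\lambda^6(ST+SD+DT)/N)$ uniform targets in expectation.
\end{restatedmainthm}

We derive this from a tail bound for a single searcher with no advice.

\begin{proposition}\label{tailprop}
There is an absolute constant $C$ such that, for every searcher $\cA$ and every $s\ge\lambda$,
\[ \Pr_f\left[\Mat(\cA,f)>C\lambda^6\cdot\frac{sT+sD+DT}{N}\right]\ \le\ 2^{-s}. \]
\end{proposition}

To obtain the theorem, apply the proposition with $s:=2S$ to each of the $2^S$ searchers in the attack. With probability at least $1-2^{-S}\ge1-1/N$ over $f$, all of them obey the bound. The remaining functions contribute at most $D/N$ to the expected number of targets inverted.

The rest of this section proves Proposition~\ref{tailprop}. Fix $\cA$ and $s$.

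\subsection{Responsive cells and fortunes}

In this subsection $f$ is fixed, and probabilities refer to a single run. Let $J$ be uniform in $[D]$ and independent of the run. For each cell $x$, define
\[ q(x):=\Pr[x\text{ is queried}],\qquad p(x):=\Pr[x\text{ is queried}\mid y_J=f(x)]. \]
Write $q(U):=\sum_{x\in U}q(x)$. Then $q([M])\le T$, and
\begin{equation}\label{mateq}
\Mat(\cA,f)\ =\ \frac DN\sum_xp(x).
\end{equation}
For $\sigma$ in the set $\Sigma:=\{2^{-j}:0\le j\le\lambda\}$, define the set of \emph{$\sigma$-responsive} cells by
\[ X_\sigma\ :=\ \{x:\ p(x)\ge\sigma\ \text{ and }\ p(x)\ge4q(x)\}. \]
The cells with $p(x)<2^{-\lambda}$ contribute at most $1$ to $\sum_xp(x)$, and those with $p(x)<4q(x)$ contribute at most $4T$. Any other cell lies in $X_\sigma$ for some $\sigma\in\Sigma$ with $p(x)<2\sigma$. Hence
\begin{equation}\label{bucketeq}
\sum_xp(x)\ \le\ 1+4T+\sum_{\sigma\in\Sigma}2\sigma|X_\sigma| .
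\end{equation}

Now let $U$ be any set of cells. The \emph{$U$-transcript} $\Pi$ of a run is the sequence of its queries that lie in $U$, in order. Let $P$ be the distribution of $\Pi$, and let $P_y$ be its distribution conditioned on $y_J=y$. Thus $P=\frac1N\sum_yP_y$. For $\pi$ in the support of $P$, the \emph{fortune} of the value $y$ is
\[ F_y(\pi)\ :=\ P_y(\pi)/P(\pi). \]
This is the final value of the martingale described in the Introduction, for an observer who sees only the queries to $U$. We measure how far it tends to move by $h_U(y):=h(P_y,P)$.

\begin{lemma}\label{fortunelem}
\begin{enumerate}
\item $F_y(\pi)$ depends on $f$ only through the cells outside $U$ and the cells listed in $\pi$.
\item The random variable $1-\sqrt{F_y(\Pi)}$ has mean $h_U(y)/2$ and variance at most $h_U(y)$.
\item If $x\in X_\sigma\cap U$, then $h_U(f(x))\ge\sigma/4$.
\item $\displaystyle\sum_{y\in[N]}h_U(y)\ \le\ \frac ND\left(7\lambda\,q(U)+2^{-3\lambda-11}\right)$.
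\end{enumerate}
\end{lemma}

\begin{proof}
1: Suppose $f$ and $f'$ agree outside $U$ and on the cells of $\pi$. Fix the targets and coins. If the run has transcript $\pi$ on one of the two functions, then it reads only cells on which they agree, so it has transcript $\pi$ on the other as well. Thus $P(\pi)$ and $P_y(\pi)$ are the same for $f$ and $f'$.

\medskip
2: The support of $P_y$ is contained in that of $P$. Therefore $\bE\bigl[\sqrt{F_y(\Pi)}\bigr]=1-h_U(y)/2$ and $\bE\bigl[(1-\sqrt{F_y(\Pi)})^2\bigr]=h_U(y)$.

\medskip
3: The event that $x$ appears in $\Pi$ has probability $p(x)$ under $P_{f(x)}$, and probability $q(x)\le p(x)/4$ under $P$. By part 1 of Lemma~\ref{infolem}, $h_U(f(x))\ge p(x)/4\ge\sigma/4$.

\medskip
4: We use parts 2 and 3 of Lemma~\ref{infolem}, together with the independence of $J$ and $y_J$:
\[ \frac1N\sum_yh_U(y)\ \le\ I(y_J;\Pi)\ \le\ I(y_J;\Pi\mid J)\ =\ \frac1D\sum_iI(y_i;\Pi)\ \le\ \frac{H(\Pi)}D . \]
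Put $b:=2^{-3\lambda-12}$. The weights $w(\pi):=(1-b)(b/M)^{|\pi|}$ sum to $1$ over all finite sequences of cells, and the expected length of $\Pi$ is $q(U)$. By part 4 of Lemma~\ref{infolem},
\[ H(\Pi)\ \le\ q(U)\ln(M/b)+\ln\frac1{1-b}\ \le\ 7\lambda\,q(U)+2b , \]
since $\ln(M/b)\le(4\lambda+12)\ln2\le7\lambda$ for $\lambda\ge2$.
\end{proof}

\subsection{The sieve}

For each $\sigma\in\Sigma$ we describe a randomized procedure, the \emph{sieve}, that gradually uncovers the table of $f$. It is used only in the analysis. Its parameters, none of which depends on $f$, are
\[ \eta:=\min\left\{1,\ \frac{\sigma D}{2^{16}\lambda^2T}\right\},\qquad \gamma:=\frac1\lambda,\qquad L:=\lfloor\log_2N\rfloor+1, \]
\[ \tau_\ell:=\eta T\left(\frac{1+\gamma}2\right)^{\ell},\qquad m:=\left\lceil\frac{256\lambda}\sigma\right\rceil,\qquad m_\ell:=\left\lceil\frac{4s}{\gamma^2\tau_\ell}\right\rceil . \]
Note that $L\le\lambda$, and hence
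\begin{equation}\label{taueq}
\tau_\ell\ \le\ 3\eta T\,2^{-\ell}\qquad\text{for }0\le\ell\le L.
\end{equation}

The sieve starts by putting each cell into a set $U_0$ independently with probability $\eta$, and uncovering all cells outside $U_0$. It sets $V_0:=[N]$. At the start of round $\ell$, for $\ell=0,\dots,L-1$, the set of covered cells is $U_\ell$, and their values are known to lie in $V_\ell$. The round has three steps.

\begin{enumerate}
\item \emph{Score.} Perform $m$ independent runs of $\cA$ on $f$. Whenever a run queries a covered cell, uncover that cell; we say that it is \emph{opened}. Let $\Pi_1,\dots,\Pi_m$ be the $U_\ell$-transcripts of these runs. (The set $U_\ell$ stays fixed during the round, so a transcript may list cells opened by earlier runs.) Using the fortunes defined by $U_\ell$, give each $y\in V_\ell$ the score
\[ Z_y\ :=\ \frac1m\sum_{j=1}^m\left(1-\sqrt{F_y(\Pi_j)}\right). \]
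Let $V_{\ell+1}$ consist of the $\lfloor|V_\ell|/2\rfloor$ values in $V_\ell$ with the highest scores, breaking ties in favor of smaller values.

\item \emph{Balance.} Perform $m_\ell$ more independent runs, again opening each covered cell that is queried.

\item \emph{Discard.} Uncover every covered cell whose value lies outside $V_{\ell+1}$; we say that these cells are \emph{discarded}. Let $U_{\ell+1}$ be the set of cells that are still covered.
\end{enumerate}

We have $|V_\ell|=\lfloor N/2^\ell\rfloor$. In particular $V_L$ and $U_L$ are empty, so every cell of $U_0$ is eventually either opened or discarded.

The \emph{history} of the sieve at a given moment consists of the random choices it has made, the cells it has uncovered, and their values. The next lemma plays the part of the conditional independence lemma in~\cite{Dru12}.

\begin{lemma}\label{indlem}
The set $V_{\ell+1}$ is determined by the history at the end of step 1 of round $\ell$. If $f$ is uniformly random, then, conditioned on the history at any moment of round $\ell$ before step 3, the values of the covered cells are independent and uniform in $V_\ell$.
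\end{lemma}

\begin{proof}
At the end of step 1, all cells outside $U_\ell$ and all cells listed in $\Pi_1,\dots,\Pi_m$ are uncovered. By part 1 of Lemma~\ref{fortunelem}, the history then determines the scores, and hence $V_{\ell+1}$.

For the second statement, we show by induction that the functions consistent with the history are exactly those that have the recorded values on the uncovered cells and map the covered cells into $V_\ell$. This holds at the start of round $0$. The next cell to be opened is determined by the history, and opening it fixes the value of that cell alone. Step 3 fixes the values of the discarded cells, and reveals about the other covered cells exactly that their values lie in $V_{\ell+1}$. The random choices of the sieve are independent of $f$, so all consistent functions are equally likely.
\end{proof}

\subsection{Analysis of the sieve}

We first show that, for almost every $f$, each round nearly halves the expected number of queries to covered cells. We write $\bE_{\mathrm{sv}}$ for expectation over the random choices of the sieve, with $f$ held fixed.

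\begin{lemma}\label{balancelem}
All but a $2^{-s}$ fraction of the functions $f$ satisfy
\begin{equation}\label{goodeq}
\bE_{\mathrm{sv}}[q(U_\ell)]\ \le\ \tau_\ell\qquad\text{for all }\sigma\in\Sigma\text{ and }0\le\ell\le L.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma\in\Sigma$ and $\ell<L$. Let $K$ be the number of cells opened in step 2 of round $\ell$, and let $K^+$ be the number of these whose values lie in $V_{\ell+1}$. Assign to each such cell the sign $\xi=+1$ if its value lies in $V_{\ell+1}$, and $\xi=-1$ otherwise. Define
\[ W\ :=\ \prod e^{\gamma\xi-\gamma^2/2}\ =\ \exp\left(\gamma(2K^+-K)-\gamma^2K/2\right), \]
where the product is over these $K$ cells.

Suppose for the moment that $f$ is uniformly random. By Lemma~\ref{indlem}, each sign equals $+1$ with probability at most $1/2$, conditioned on the history just before the cell is opened. So each factor has conditional expectation at most $e^{-\gamma^2/2}\cosh\gamma\le1$. The partial products thus form a supermartingale with at most $M$ steps, and $\bE_f\bE_{\mathrm{sv}}[W]\le1$. By Markov's inequality, $\bE_{\mathrm{sv}}[W]>e^{2s}$ for at most an $e^{-2s}$ fraction of the functions $f$. There are at most $\lambda(\lambda+1)$ pairs $(\sigma,\ell)$, and $\lambda(\lambda+1)e^{-2s}\le2^{-s}$ because $s\ge\lambda\ge2$.

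Now fix a function $f$ for which $\bE_{\mathrm{sv}}[W]\le e^{2s}$ for every pair $(\sigma,\ell)$. We prove Eq.~\ref{goodeq} by induction on $\ell$. First, $\bE_{\mathrm{sv}}[q(U_0)]=\eta\,q([M])\le\tau_0$. Assume the bound for $\ell$. Jensen's inequality gives $\bE_{\mathrm{sv}}[\ln W]\le2s$, which rearranges to
\begin{equation}\label{jenseneq}
\bE_{\mathrm{sv}}[K^+]\ \le\ \frac{1+\gamma/2}2\,\bE_{\mathrm{sv}}[K]+\frac s\gamma .
\end{equation}
Each run in step 2 is independent of what came before it, so it opens at most $q(U_\ell)$ cells in conditional expectation. Hence $\bE_{\mathrm{sv}}[K]\le m_\ell\tau_\ell$.

Next, let $U^{(j)}$ be the set of cells that are covered just before the $j$-th run of step 2 and have values in $V_{\ell+1}$. That run contributes $q(U^{(j)})$ to $K^+$ in conditional expectation. Since $U^{(j)}\supseteq U_{\ell+1}$ always, we get $\bE_{\mathrm{sv}}[K^+]\ge m_\ell\,\bE_{\mathrm{sv}}[q(U_{\ell+1})]$. Substituting both estimates into Eq.~\ref{jenseneq},
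\[ \bE_{\mathrm{sv}}[q(U_{\ell+1})]\ \le\ \frac{1+\gamma/2}2\,\tau_\ell+\frac s{\gamma m_\ell}\ \le\ \frac{1+\gamma/2}2\,\tau_\ell+\frac\gamma4\,\tau_\ell\ =\ \tau_{\ell+1}.\qedhere \]
\end{proof}

Call $f$ \emph{good} if it satisfies Eq.~\ref{goodeq}. For good $f$, the sieve is not very likely to discard a responsive cell.

\begin{lemma}\label{survivelem}
Let $f$ be good, let $\sigma\in\Sigma$, and put $\mu:=\eta|X_\sigma|$. The expected number of cells of $X_\sigma$ that the sieve discards is at most $\mu/2+1/4$.
\end{lemma}

\begin{proof}
In round $\ell$, say that $y\in V_\ell$ is \emph{flagged} if $Z_y\ge\sigma/16$. Condition on the history at the start of the round, and abbreviate $h_{U_\ell}(y)$ to $h$. The transcripts $\Pi_1,\dots,\Pi_m$ are independent samples from $P$. By part 2 of Lemma~\ref{fortunelem}, $Z_y$ has mean $h/2$ and variance at most $h/m$.

If $h\ge\sigma/4$ and $y$ is not flagged, then $Z_y$ is at least $h/4$ below its mean. So Chebyshev's inequality gives
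\begin{equation}\label{misseq}
\Pr[y\text{ is not flagged}]\ \le\ \frac{16}{mh}\ \le\ \frac1{4\lambda}\qquad\text{if }h\ge\sigma/4 .
\end{equation}
We also claim that, whatever the value of $h$,
\begin{equation}\label{flageq}
\Pr[y\text{ is flagged}]\ \le\ 16h/\sigma .
\end{equation}
This is trivial if $h\ge\sigma/16$. Otherwise, a flagged score is at least $\sigma/32$ above its mean, which has probability at most $1024h/(m\sigma^2)\le16h/\sigma$.

Say that round $\ell$ \emph{overflows} if more than $|V_\ell|/2$ values are flagged. Note that $|V_\ell|/2\ge N/2^{\ell+2}$. We now remove the conditioning and combine Markov's inequality with Eq.~\ref{flageq}, part 4 of Lemma~\ref{fortunelem}, and Eq.~\ref{goodeq}:
\begin{align*}
\Pr[\text{round }\ell\text{ overflows}]\ &\le\ \frac{2^{\ell+2}}N\cdot\frac{16}\sigma\cdot\frac ND\left(7\lambda\tau_\ell+2^{-3\lambda-11}\right)\\
&\le\ \frac{1344\,\lambda\eta T}{\sigma D}+2^{-\lambda-5}\ \le\ \frac1{16\lambda}.
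\end{align*}
The second line uses Eq.~\ref{taueq}, the bounds $2^\ell\le2^\lambda$ and $1/\sigma\le2^\lambda$, and the choice of $\eta$. So the event $\mathcal O$ that some round overflows has probability at most $1/16$.

If round $\ell$ does not overflow, then every flagged value belongs to $V_{\ell+1}$. Thus a cell $x\in X_\sigma$ can be discarded only if $\mathcal O$ occurs, or if for some $\ell$ we have $x\in U_\ell$ and $f(x)$ is not flagged in round $\ell$. By part 3 of Lemma~\ref{fortunelem} and Eq.~\ref{misseq}, the expected number of cells of the second kind is at most
\[ \sum_{\ell<L}\frac{\bE_{\mathrm{sv}}|X_\sigma\cap U_\ell|}{4\lambda}\ \le\ \frac\mu4 . \]
For the first kind, note that $|X_\sigma\cap U_0|$ is binomial with mean $\mu$. By the Cauchy--Schwarz inequality,
\[ \bE_{\mathrm{sv}}\bigl[\,|X_\sigma\cap U_0|\cdot\mathbf 1_{\mathcal O}\bigr]\ \le\ \sqrt{(\mu^2+\mu)/16}\ \le\ \frac{\mu+1}4 . \]
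Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tailprop}]
By Lemma~\ref{balancelem}, it is enough to bound $\Mat(\cA,f)$ for good $f$. Fix $\sigma\in\Sigma$. Round $\ell$ performs $m+m_\ell$ runs, and each opens at most $\tau_\ell$ cells in expectation. By Eq.~\ref{taueq}, the expected total number of opened cells is at most
\[ \sum_{\ell<L}(m+m_\ell)\tau_\ell\ \le\ 6(m+1)\eta T+\frac{4sL}{\gamma^2}\ =\ O\!\left(\frac{\lambda\eta T}\sigma+\lambda^3s\right). \]
The set $X_\sigma\cap U_0$ has expected size $\mu=\eta|X_\sigma|$, and each of its cells is opened or discarded. So Lemma~\ref{survivelem} gives
\[ \mu\ \le\ \frac\mu2+\frac14+O\!\left(\frac{\lambda\eta T}\sigma+\lambda^3s\right). \]
Solve for $\mu$ and multiply by $\sigma/\eta$. Since $\sigma/\eta\le1+2^{16}\lambda^2T/D$, we find
\[ \sigma|X_\sigma|\ =\ O\!\left(\lambda T+\lambda^3s+\lambda^5sT/D\right). \]
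Finally, we sum over the $\lambda+1$ choices of $\sigma$ and apply Eqs.~\ref{mateq} and~\ref{bucketeq}:
\[ \Mat(\cA,f)\ =\ O\!\left(\frac{\lambda^2DT+\lambda^4sD+\lambda^6sT}N\right).\qedhere \]
\end{proof}

\section{Tightness of the bounds in Theorem~\ref{mainthm}}\label{tightsec}

The upper bounds on success probability in Theorem~\ref{tightthm} are given by Theorem~\ref{mainthm} and part 2 of Theorem~\ref{imagethm}. The matching attacks are due to~\cite{Hel80,Bab95,Gol97,BS00}. We include a short analysis of them for completeness.

Let $M=N$, $S\ge\lambda$, and $T\le D^2$. We may assume that $T\le N$. Suppose that, with probability $\Omega(1)$ over $f$, an attack has a set of $\Omega(\min\{g,N\})$ values in the image of $f$, any of which it will invert if it appears as a target. Under either target distribution, a given target equals a given image value with probability at least $1/N$. So the attack succeeds with probability $\Omega(\min\{1,gD/N\})$. We exhibit such attacks with $g=T$, with $g=S/\lambda$, and with $g=ST/(\lambda D)$. The best of the three gives Theorem~\ref{tightthm}.

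For $g=T$, query the first $T$ cells. For $g=S/\lambda$, store the values of the first $\min\{N,\lfloor S/\lambda\rfloor\}$ cells and look up each target. In both cases we use the fact that $r\le N$ cells hold at least $r/2$ distinct values in expectation, and hence at least $r/4$ with probability at least $1/3$.

For $g=ST/(\lambda D)$, we may assume that $T\ge4D$, since otherwise the stored table suffices. We may also assume that $ST\le\lambda N$. Indeed, if $ST$ is larger we can lower $S$ to $\lfloor\lambda N/T\rfloor$, and $gD/N$ is still $\Omega(1)$. Put $r:=\lfloor S/\lambda\rfloor$ and $t:=\lfloor T/(4D)\rfloor$. Since $T\le D^2$,
\[ r(t+1)^2\ \le\ \frac{ST^2}{4\lambda D^2}\ \le\ \frac N4 . \]

During preprocessing we try $r$ times to build a chain $z_0,\dots,z_t$, where $z_0$ is uniform and $z_{j+1}=f(z_j)$. We abandon an attempt as soon as it meets a point seen before, in that attempt or an earlier one. Until then each new point is uniform, so an attempt is abandoned with probability at most $r(t+1)^2/N\le1/4$. With probability at least $1/2$, we therefore complete at least $r/2$ disjoint chains. The advice lists the first and last points of the completed chains, at a cost of $\lambda$ bits per chain.

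Given a target, we iterate $f$ on it for at most $t$ steps, stopping if we are at a listed last point. In that case we recompute the corresponding chain from its first point. This takes at most $2tD\le T$ queries for all the targets together. Because the chains are disjoint, it inverts each of the points $z_1,\dots,z_t$ of every completed chain. There are at least $rt/2=\Omega(ST/(\lambda D))$ such points, as required.

\medskip
We close this section with two remarks. First, a single-target attack with $T/D$ queries can be applied to each of $D$ targets. So, for any $D\le T$, an improvement to the term $ST/N$ in Theorem~\ref{mainthm} would give a corresponding improvement to the single-target bound for $T/D$ queries.

Second, for some closely related problems the bound $DST/N$ is the truth. Suppose we are given $D$ random positions in a random $N$-bit string, and must determine the bit at one of them without reading it. If the advice holds the parities of $S$ disjoint blocks of length $T$, we succeed whenever one of the positions falls in a block. This happens with probability $\Omega(\min\{1,DST/N\})$. Our proof does not apply here, because it needs the targets to be values of $f$ rather than addresses.

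\section{Proof of Theorem~\ref{imagethm}}\label{imagesec}

In this section $M\ge N$ and $D\le T$, and $x_1,\dots,x_D$ are independent uniform cells. We treat second preimages first, by a reduction to Proposition~\ref{tailprop}. We then reduce inversion to finding second preimages.

\subsection{Second preimages}

Let $\cA$ be a $T$-query algorithm without advice that receives the pairs $(x_i,f(x_i))$. Let $\Sec(\cA,f)$ be the expected number of indices $i$ for which $\cA$ queries some $x\ne x_i$ with $f(x)=f(x_i)$. Call a distribution $\nu$ on functions \emph{$s$-bounded} if it gives each function at most $2^s$ times its probability under the uniform distribution.

\begin{lemma}\label{seclem}
If $s\ge\lambda$ and $\nu$ is $s$-bounded, then $\bE_{f\sim\nu}[\Sec(\cA,f)]=O(\lambda^7(s+D)T/N)$.
\end{lemma}

\begin{proof}
We will use the following observation twice: an event of probability at most $2^{-2s}$ under the uniform distribution has probability at most $2^{-s}\le1/N$ under $\nu$.

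Put $c:=\lceil16\lambda M/N\rceil$ and $\kappa:=cN/M$, so that $1\le\kappa\le17\lambda$. Call a cell \emph{crowded} if its value has more than $c$ preimages. If there are exactly $k\ge1$ crowded cells, then they take $j\le k/c$ distinct values. For uniform $f$, this has probability at most
\[ \sum_{1\le j\le k/c}N^j\binom Mk\left(\frac jN\right)^k\ \le\ k\left(N^{1/c}\cdot\frac{eM}{cN}\right)^k\ \le\ k\left(2^{1/16}\cdot\frac e{32}\right)^k\ \le\ 4^{-k}. \]
So with probability at least $1-2^{-2s}$ there are fewer than $2s$ crowded cells. Under $\nu$, the expected number of indices $i$ with $x_i$ crowded is therefore at most $2sD/M+D/N$. This is within the claimed bound.

For a partition of $[M]$ into sets $A$ and $B$, let $\Sec_A(f)$ be the expected number of indices $i$ such that $x_i$ is an uncrowded cell of $B$ and $\cA$ queries a cell of $A$ with value $f(x_i)$. If the partition is uniformly random, then two given distinct cells land in $A$ and $B$, respectively, with probability $1/4$. So the uncrowded indices contribute at most $4\,\bE_A[\Sec_A(f)]$ to $\Sec(\cA,f)$. It remains to bound $\bE_{f\sim\nu}[\Sec_A(f)]$ for each fixed partition.

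Fix the restriction of $f$ to $B$. Let $B'$ be the set of cells of $B$ whose values have at most $c$ preimages in $B$; it contains every uncrowded cell of $B$. We define a searcher $\cA'$ that has this restriction built in and queries only cells of $A$. Given uniform targets $y_1,\dots,y_D$, it chooses each $x_i$ independently, as follows.
\begin{itemize}
\item For each $z\in B'$ with $f(z)=y_i$, it sets $x_i:=z$ with probability $1/c$. In this case we say that $x_i$ is \emph{planted}. Overall, each $z\in B'$ is planted with probability $1/(cN)=1/(\kappa M)$.
\item With the remaining probability, it draws $x_i$ from the distribution that makes the overall law of $x_i$ uniform on $[M]$. Such a distribution exists because $\kappa\ge1$.
\end{itemize}
It then obtains the values $f(x_i)$ and simulates $\cA$, answering queries to $B$ by itself. In all, it makes at most $T+D\le2T$ queries.

Condition on $x_1,\dots,x_D$, with $x_i\in B'$. Then $x_i$ was planted with probability $1/\kappa$, independently of the simulation. If it was planted, and $\cA$ queries a cell of $A$ with value $f(x_i)=y_i$, then $\cA'$ has a match with index $i$. Hence $\Sec_A(f)\le\kappa\Mat(\cA',f)$.

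For the fixed searcher $\cA'$, the quantity $\Mat(\cA',f)$ depends only on the restriction of $f$ to $A$. Under the uniform distribution, this is independent of the restriction to $B$. So Proposition~\ref{tailprop}, applied with $2s$ and $2T$, shows that $\Sec_A(f)=O(\lambda^7(s+D)T/N)$ except with probability $2^{-2s}$ over uniform $f$. Since $\Sec_A(f)\le D$ always, the exceptional functions contribute at most $D/N$ under $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{imagethm}, part 1]
The advice strings that occur with probability less than $2^{-2S}$ have total probability at most $2^{-S}\le1/N$. Conditioned on any other advice string, the distribution of $f$ is $2S$-bounded, and Lemma~\ref{seclem} applies.
\end{proof}

\subsection{Inverting images of random inputs}

It is classical that, without advice, an inverter for a sufficiently compressing function also finds second preimages~\cite{RS04}. With advice and $M=N$ this is not immediate, since the advice might concentrate on values that have only one preimage. We first show that the implication holds when $f$ is fixed on a small set and uniform elsewhere. We then reduce to that case by conditioning on repeated success, as in~\cite{ACDW20,CGLQ20,GLLZ21}.

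Let $\cA$ be a searcher that receives the targets $f(x_1),\dots,f(x_D)$, and let $w(f)$ be the probability that it inverts at least one of them. We can regard $\cA$ as an algorithm that receives the pairs $(x_i,f(x_i))$ and ignores the cells $x_i$, so $\Sec(\cA,f)$ is defined.

\begin{lemma}\label{switchlem}
Let $G$ be a set of cells with $|G|+2T\le M/2$, and let $f$ be uniformly random subject to prescribed values on $G$. Then $\bE[w(f)]\le3\,\bE[\Sec(\cA,f)]$.
\end{lemma}

\begin{proof}
An \emph{outcome} consists of $f$, the cells $x_1,\dots,x_D$, and the coins of $\cA$. Outcomes with the same coins are equally likely. Let $E_i$ be the event that $\cA$ queries a preimage of $f(x_i)$, and that the first one it queries is $x_i$. Let $E_i'$ be the event that it queries a preimage, and that the first one is not $x_i$. Then
\[ \bE[w(f)]\le\sum_i\bigl(\Pr[E_i]+\Pr[E_i']\bigr)\qquad\text{and}\qquad\sum_i\Pr[E_i']\le\bE[\Sec(\cA,f)], \]
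so it suffices to show that $\Pr[E_i]\le2\Pr[E_i']$.

Take an outcome in $E_i$. Choose a cell $z$ that lies outside $G$, differs from $x_1,\dots,x_D$, and is not queried. There are at least $M/2$ choices. Change the value of $z$ to $f(x_i)$, and then replace $x_i$ by $z$. The targets and the execution of $\cA$ are unchanged, so the new outcome lies in $E_i'$.

From the new outcome we can read off $z$, and also the old cell $x_i$, which is the first preimage queried. Only the old value of $z$ is lost. So each outcome in $E_i'$ arises in at most $N$ ways, and $(M/2)\Pr[E_i]\le N\Pr[E_i']$. Since $M\ge N$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{imagethm}, part 2]
We may assume that $ST\le M/8$, as otherwise the bound is trivial. Fix a searcher $\cA$, and put $\beta:=\bE[w(f)^S]^{1/S}$ for uniform $f$. We claim that
\begin{equation}\label{momenteq}
\beta\ =\ O\bigl(\lambda^8(S+D)T/N\bigr).
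\end{equation}
This is clear if $\beta<1/N$, so suppose that $\beta\ge1/N$.

Execute $\cA$ independently $S$ times on the same uniform $f$, with fresh cells $x_i$ and fresh coins each time. Let $\nu$ be the distribution of $f$ conditioned on all $S$ executions succeeding. Its density with respect to the uniform distribution is $w(f)^S/\beta^S\le N^S$, so $\nu$ is $\lambda S$-bounded. By Jensen's inequality,
\[ \bE_{f\sim\nu}[w(f)]\ =\ \frac{\bE[w(f)^{S+1}]}{\bE[w(f)^S]}\ \ge\ \beta . \]

Now condition further on the complete record of the $S$ executions: their coins, their cells $x_i$, and the values of all cells that were sampled or queried. This record determines which executions succeeded. It fixes $f$ on a set $G$ of at most $2ST$ cells and leaves $f$ uniform elsewhere. Since $|G|+2T\le4ST\le M/2$, Lemma~\ref{switchlem} applies to every record. Averaging over records,
\[ \beta\ \le\ \bE_{f\sim\nu}[w(f)]\ \le\ 3\,\bE_{f\sim\nu}[\Sec(\cA,f)]. \]
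Lemma~\ref{seclem}, with $s:=\lambda S$, now gives Eq.~\ref{momenteq}.

Finally, consider an attack with searchers $\cA_a$, and define $w_a$ and $\beta_a$ accordingly. Its success probability is at most
\[ \bE\Bigl[\max_aw_a(f)\Bigr]\ \le\ \Bigl(\sum_{a\in\{0,1\}^S}\bE[w_a(f)^S]\Bigr)^{1/S}\ \le\ 2\max_a\beta_a , \]
and the theorem follows from Eq.~\ref{momenteq}.
\end{proof}

\section{Questions for future work}\label{questionsec}

\begin{enumerate}
\item Does Theorem~\ref{mainthm} hold when $f$ is a random permutation? Our proof does not cover this case. Uncovering the cells outside $U_0$ reveals which values the covered cells take, so the initial sampling reduces the number of relevant targets as quickly as it reduces the number of queries. Similarly, we do not know whether Theorem~\ref{imagethm} has an analogue when $N$ is much larger than $M$.

\item What is the right power of $\lambda$? We have not tried to optimize it, and bounds useful at concrete parameter sizes would require a much more economical sieve.

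\item Can the sieve be used on other problems where presampling is known to lose a polynomial factor? Finding two-block collisions in sponge hashing~\cite{ADGL23} is a natural candidate.

\item What is the time--memory--data tradeoff for attackers that make quantum queries? Our fortunes are defined from a classical transcript, and we do not know what should replace them.
\end{enumerate}

\begin{thebibliography}{ACDW20}

\bibitem[ACDW20]{ACDW20} Akshima, D.~Cash, A.~Drucker, and H.~Wee. Time-space tradeoffs and short collisions in Merkle--Damg{\aa}rd hash functions. In \emph{CRYPTO}, 2020.

\bibitem[ADGL23]{ADGL23} Akshima, X.~Duan, S.~Guo, and Q.~Liu. On time-space lower bounds for finding short collisions in sponge hash functions. Cryptology ePrint Archive, 2023/1444.

\bibitem[Bab95]{Bab95} S.~Babbage. Improved ``exhaustive search'' attacks on stream ciphers. In \emph{European Convention on Security and Detection}, 1995.

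\bibitem[BBS06]{BBS06} E.~Barkan, E.~Biham, and A.~Shamir. Rigorous bounds on cryptanalytic time/memory tradeoffs. In \emph{CRYPTO}, 2006.

\bibitem[BJKS04]{BJKS04} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 68(4), 2004.

\bibitem[BS00]{BS00} A.~Biryukov and A.~Shamir. Cryptanalytic time/memory/data tradeoffs for stream ciphers. In \emph{ASIACRYPT}, 2000.

\bibitem[CDGS18]{CDGS18} S.~Coretti, Y.~Dodis, S.~Guo, and J.~Steinberger. Random oracles and non-uniformity. In \emph{EUROCRYPT}, 2018.

\bibitem[CGLQ20]{CGLQ20} K.-M. Chung, S.~Guo, Q.~Liu, and L.~Qian. Tight quantum time-space tradeoffs for function inversion. In \emph{FOCS}, 2020.

\bibitem[CK19]{CK19} H.~Corrigan-Gibbs and D.~Kogan. The function-inversion problem: Barriers and opportunities. In \emph{TCC}, 2019.

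\bibitem[DGK17]{DGK17} Y.~Dodis, S.~Guo, and J.~Katz. Fixing cracks in the concrete: Random oracles with auxiliary input, revisited. In \emph{EUROCRYPT}, 2017.

\bibitem[DKM25]{DKM25} I.~Dinur, N.~Keller, and A.~Marmor. Non-adaptive cryptanalytic time-space lower bounds via a Shearer-like inequality for permutations. arXiv:2505.00894, 2025.

\bibitem[Dru12]{Dru12} A.~Drucker. Improved direct product theorems for randomized query complexity. \emph{Computational Complexity}, 21(2):197--244, 2012.

\bibitem[DTT10]{DTT10} A.~De, L.~Trevisan, and M.~Tulsiani. Time space tradeoffs for attacks against one-way functions and PRGs. In \emph{CRYPTO}, 2010.

\bibitem[FN99]{FN99} A.~Fiat and M.~Naor. Rigorous time/space trade-offs for inverting functions. \emph{SIAM J. Comput.}, 29(3), 1999.

\bibitem[GGPS23]{GGPS23} A.~Golovnev, S.~Guo, S.~Peters, and N.~Stephens-Davidowitz. Revisiting time-space tradeoffs for function inversion. In \emph{CRYPTO}, 2023.

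\bibitem[GLLZ21]{GLLZ21} S.~Guo, Q.~Li, Q.~Liu, and J.~Zhang. Unifying presampling via concentration bounds. In \emph{TCC}, 2021.

\bibitem[Gol97]{Gol97} J.~Goli\'c. Cryptanalysis of alleged A5 stream cipher. In \emph{EUROCRYPT}, 1997.

\bibitem[Hel80]{Hel80} M.~Hellman. A cryptanalytic time-memory trade-off. \emph{IEEE Trans. Inform. Theory}, 26(4), 1980.

\bibitem[KK26]{KK26} J.~Kuszmaul and W.~Kuszmaul. Dynamic and optimal function inversion in the small-time regime. arXiv:2609.20240, 2026.

\bibitem[NS26]{NS26} M.~Naor and M.~Sieradzki. Prism tables: Improving time-memory tradeoffs for function inversion. arXiv:2611.41810, 2026.

\bibitem[P\u{a}t11]{Pat11} M.~P\u{a}tra\c{s}cu. Unifying the landscape of cell-probe lower bounds. \emph{SIAM J. Comput.}, 40(3), 2011.

\bibitem[RS04]{RS04} P.~Rogaway and T.~Shrimpton. Cryptographic hash-function basics: Definitions, implications, and separations for preimage resistance, second-preimage resistance, and collision resistance. In \emph{FSE}, 2004.

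\bibitem[Unr07]{Unr07} D.~Unruh. Random oracles and auxiliary input. In \emph{CRYPTO}, 2007.

\bibitem[Yao90]{Yao90} A.~C.-C. Yao. Coherent functions and program checkers. In \emph{STOC}, 1990.

\end{thebibliography}

\end{document}
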